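\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}

\newcommand{\ccf}{\chi'_{\rm ccf}}
\newcommand{\ocf}{\chi'_{\rm ocf}}
\newcommand{\cf}{\chi'_{\rm cf}}

\begin{document}

\title{Bounds for the Conflict-Free Chromatic Index Tight up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge colouring of a graph $G$ is conflict-free if some colour occurs exactly once in the neighbourhood of each edge. Neighbourhoods may be taken open or closed. Kamyczura and Przyby{\l}o proved by a probabilistic argument that $(1+o(1))\log_2\Delta$ colours suffice in both variants, where $\Delta$ is the maximum degree of $G$. They asked about deterministic proofs and about better bounds in terms of the chromatic number $\chi$.

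We show that if $\chi\ge5$, then $\lceil\log_2\chi\rceil+3$ colours suffice for both variants simultaneously. Open neighbourhoods always require at least $\lfloor\log_2\chi\rfloor$ colours, so the open conflict-free chromatic index of every graph is $\log_2\chi+O(1)$. For closed neighbourhoods we prove that $\log_2\Delta-\log_2\log_2\Delta+O(1)$ colours suffice, which is optimal up to the additive constant. For almost all integers $r$ we find the exact maximum of each index over $r$-colourable graphs, and for almost all $\Delta$ the exact maximum of the closed index over graphs of maximum degree $\Delta$. We also determine both indices of random graphs up to an additive constant.

Our colourings are deterministic. They use a few dominating independent sets, through which all other vertices obtain prescribed sets of colours.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. The \emph{closed neighbourhood} of an edge $e$ consists of $e$ and all edges adjacent to it, and the \emph{open neighbourhood} is obtained by omitting $e$. An edge colouring, not necessarily proper, is \emph{closed} (\emph{open}) \emph{conflict-free} if every nonempty closed (open) edge neighbourhood has a colour that occurs in it exactly once. The least numbers of colours in such colourings of $G$ are the \emph{closed} and \emph{open conflict-free chromatic indices}, $\ccf(G)$ and $\ocf(G)$.

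Conflict-free colourings were introduced by Even, Lotker, Ron and Smorodinsky~\cite{ELRS} as a model of frequency assignment. Their vertex version for graphs was studied by Pach and Tardos~\cite{PT}. For closed vertex neighbourhoods in graphs of maximum degree $\Delta$, the worst case requires $\Theta(\ln^2\Delta)$ colours~\cite{BKM,GST}. For claw-free graphs, and so for line graphs, $O(\ln\Delta)$ colours suffice in both variants~\cite{BGKM}.

The edge version was first examined by D\k{e}bski and Przyby{\l}o~\cite{DP}. They proved that $\ccf(G)=O(\ln\Delta)$ and that complete graphs need $(1-o(1))\log_2\Delta$ colours. Kamyczura, Meszka and Przyby{\l}o~\cite{KMP} reduced the upper bound to $3\log_2\Delta+O(1)$. After treating nearly regular graphs~\cite{KPreg,KPreg2}, Kamyczura and Przyby{\l}o~\cite{KP} proved that for all graphs
\begin{equation}\label{EqKP}
\ccf(G),\ \ocf(G)\le(1+o(1))\log_2\Delta .
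\end{equation}
The known bounds in terms of the chromatic number $\chi=\chi(G)$ have larger leading constants. In~\cite{KP} it is shown that $\ocf(G)\le3\lceil\log_2\chi\rceil+17$. Jin and Gao~\cite{JG} proved that $\ccf(G)\le3$ for bipartite graphs, and deduced that $\ccf(G)\le2\lceil\log_2\chi\rceil+1$ in general. The last section of~\cite{KP} asks whether results as strong as~(\ref{EqKP}) can be proved deterministically, in particular with $\chi$ in place of $\Delta$.

We answer this question affirmatively and, at the same time, reduce the error term in~(\ref{EqKP}) to a constant. For every graph with $\chi\ge5$ we prove that
\begin{equation}\label{EqChi}
\lfloor\log_2\chi\rfloor\le\ocf(G)\le\lceil\log_2\chi\rceil+3
\qquad{\rm and}\qquad
\ccf(G)\le\lceil\log_2\chi\rceil+2 .
\end{equation}
Thus the chromatic number determines the open index of each individual graph up to an additive constant. The last bound in~(\ref{EqChi}) is attained for infinitely many values of $\chi$.

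In terms of the maximum degree, the two variants differ in the second-order term. By~(\ref{EqChi}), the largest possible open index is $\log_2\Delta+O(1)$, whereas for large $\Delta$ we show that
\begin{equation}\label{EqDelta}
\ccf(G)\le\lceil\log_2\Delta-\log_2\log_2\Delta\rceil+3 .
\end{equation}
The complete graph $K_{\Delta+1}$ comes within one of this bound. For it, (\ref{EqDelta}) also improves the estimate $\lceil\log_2\Delta\rceil+1$ from~\cite{KPreg}.

The form of~(\ref{EqChi}) has a precedent in the work of Gy\H{o}ri and Palmer~\cite{GP}. They showed that for $\chi\ge3$ and in the absence of isolated edges, $\lceil\log_2\chi\rceil+1$ is the least number of edge colours for which adjacent vertices can be made to see different sets of colours. Like them, we associate sets of edge colours with the classes of a vertex colouring. Our problem is more restrictive, since we must also control how many times each colour occurs at a vertex.

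Section~\ref{SecPrelim} contains the notation and the precise upper bounds. In Section~\ref{SecAux} we reformulate the problem and recall two results on bipartite graphs. The upper bounds are proved in Section~\ref{SecProof}. Section~\ref{SecLower} deals with lower bounds, exact extremal values and random graphs.

\section{Preliminaries and main results}\label{SecPrelim}

Let $G=(V,E)$ be a graph. We write $d_G(v)$ for the degree of $v$, $G[S]$ for the subgraph induced by $S\subseteq V$, and $[k]$ for $\{1,\ldots,k\}$. The closed and open neighbourhoods of an edge $e$ are denoted by $E[e]$ and $E(e)$. The edge $e$ is \emph{isolated} if $E(e)=\emptyset$.

We adopt the following terminology from~\cite{KP}. In a (partial) edge colouring, a colour $\alpha$ \emph{satisfies} an edge $e$ if exactly one edge of $E[e]$ has colour $\alpha$, and this edge is not $e$. A colouring of all edges is \emph{conflict-free} if each non-isolated edge is satisfied by some colour. The least number of colours in such a colouring is denoted by $\cf(G)$. A conflict-free colouring is both closed and open conflict-free, so
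$$\max\{\ccf(G),\ocf(G)\}\le\cf(G).$$
The main theorem of~\cite{KP} is the bound~(\ref{EqKP}) for $\cf(G)$. We prove the following.

\begin{theorem}\label{ThmChi}
Let $k\ge4$ be an integer. If $\chi(G)\le2^k-k-4$, then
$$\cf(G)\le k+2\qquad{\rm and}\qquad\ccf(G)\le k+1.$$
\end{theorem}

\begin{theorem}\label{ThmDelta}
Let $k\ge4$ be an integer. If $\Delta(G)\le k(2^{k-1}-6)$, then $\ccf(G)\le k+1$.
\end{theorem}

For $x>2$ put $\lambda(x)=\log_2x-\log_2\log_2x$.

\begin{corollary}\label{CorMain}
Let $G$ have chromatic number $\chi$ and maximum degree $\Delta$.
\begin{description}
\item[(a)] If $\chi\ge5$, then $\cf(G)\le\lceil\log_2\chi\rceil+3$ and $\ccf(G)\le\lceil\log_2\chi\rceil+2$.
\item[(b)] If $\Delta\ge9$, then $\cf(G)\le\lceil\log_2\Delta\rceil+3$.
\item[(c)] If $\Delta$ is sufficiently large, then $\ccf(G)\le\lceil\lambda(\Delta)\rceil+3$.
\end{description}
\end{corollary}

\begin{pf}
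For (a), apply Theorem~\ref{ThmChi} with $k=\lceil\log_2\chi\rceil+1\ge4$, noting that $\chi\le2^{k-1}\le2^k-k-4$. For (b), take $k=\lceil\log_2\Delta\rceil+1\ge5$, so that $\chi\le\Delta+1\le2^{k-1}+1\le2^k-k-4$. For (c), apply Theorem~\ref{ThmDelta} with $k=\lceil\lambda(\Delta)\rceil+2$, for which $k(2^{k-1}-6)\ge(2-o(1))\Delta$.
\qed
\end{pf}

For $\chi\le4$, Theorem~\ref{ThmChi} gives $\cf(G)\le6$ and $\ccf(G)\le5$. The proof of Theorem~\ref{ThmDelta} uses two classical results.

\begin{lemma}[Vizing~\cite{Vizing}]\label{LemVizing}
Every graph $H$ has a proper edge colouring with at most $\Delta(H)+1$ colours.
\end{lemma}

\begin{lemma}[Lov\'asz~\cite{Lovasz}]\label{LemLovasz}
If $t_1,\ldots,t_m$ are positive integers with $t_1+\cdots+t_m\ge\Delta(H)+1$, then $V(H)$ can be partitioned into possibly empty sets $V_1,\ldots,V_m$ such that $\Delta(H[V_i])\le t_i-1$ for all $i\in[m]$.
\end{lemma}

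\section{Satisfied edges and bipartite graphs}\label{SecAux}

Fix a (partial) edge colouring, and let $m_v(\alpha)$ be the number of edges of colour $\alpha$ at a vertex $v$. We say that $\alpha$ is \emph{absent}, \emph{unique} or \emph{repeated} at $v$ if $m_v(\alpha)$ is $0$, $1$ or at least $2$, respectively. Let $U_v$ be the set of colours unique at $v$, and let $P_v$, the \emph{palette} of $v$, be the set of colours not absent at $v$. For a set $C$ of colours, the \emph{box} of $v$ is the family
$$Q_v(C)=\{P:\ U_v\cap C\subseteq P\subseteq P_v\cap C\}.$$
It has $2^t$ members, where $t$ is the number of colours of $C$ repeated at $v$.

\begin{observation}\label{ObsBox}
A colour satisfies an edge $uv$ if and only if it is unique at one of $u,v$ and absent at the other. Consequently, $uv$ is satisfied by a colour from $C$ if and only if $Q_u(C)\cap Q_v(C)=\emptyset$.
\end{observation}

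\begin{pf}
The first statement holds because $uv$ is the only edge incident with both $u$ and $v$. For the second, the boxes intersect exactly when $U_u\cap C\subseteq P_v$ and $U_v\cap C\subseteq P_u$.
\qed
\end{pf}

Part (a) of the next lemma is the construction of Jin and Gao~\cite{JG}. Part (b) is due to Kamyczura and Przyby{\l}o~\cite[Observations 6 and 7]{KP}. We include short proofs for completeness.

\begin{lemma}[\cite{JG,KP}]\label{LemBip}
Let $B$ be a bipartite graph with sides $X$ and $Y$ in which no vertex of $Y$ is isolated.
\begin{description}
\item[(a)] $B$ has a partial edge colouring with two colours such that every vertex of $Y$ has a unique colour and every closed edge neighbourhood contains some colour exactly once.
\item[(b)] If $B$ has no isolated edges, then it has a partial edge colouring with three colours such that every vertex of $Y$ has a unique colour and every edge is satisfied.
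\end{description}
\end{lemma}

\begin{pf}
(a) Let $X'\subseteq X$ be a minimal set in which every vertex of $Y$ has a neighbour. By minimality, each $x\in X'$ has a neighbour whose only neighbour in $X'$ is $x$. Colour the edge from $x$ to one such vertex with $\alpha$. For each vertex of $Y$ not yet covered, colour one of its edges to $X'$ with $\beta$. Every vertex of $Y$ now meets exactly one coloured edge.

Consider an edge $xy$ with $x\in X$. If $x\notin X'$, then $E[xy]$ contains exactly one coloured edge. If $x\in X'$, then $\alpha$ is unique at $x$, and an edge of colour $\alpha$ at $y$ can only be $xy$. So $\alpha$ occurs exactly once in $E[xy]$.

(b) We may assume that $B$ is connected and has at least two edges. If $B$ is a star centred in $Y$, give two of its edges two different colours. Otherwise every vertex of $Y$ has a neighbour of degree at least $2$. Hence there is a spanning subgraph $H$ with $d_H(y)\ge1$ for all $y\in Y$ and $d_H(x)\ne1$ for all $x\in X$. Choose one with the fewest edges, and let $x\in X$. If $d_H(x)\ge3$, then all neighbours of $x$ in $H$ are leaves of $H$, as otherwise one edge could be deleted. If $d_H(x)=2$, then at least one of them is a leaf, as otherwise both edges could be deleted.

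Each component of $H$ containing an edge is therefore either a star with at least two edges centred in $X$, or a union of at least two paths of length two that share only an end in $Y$, its centre. In a star, colour one edge $\alpha$, one edge $\beta$ and all others $\gamma$. In a component of the second kind, colour one edge at the centre $\gamma$, the other edges at the centre $\beta$, and the pendant edges $\alpha$.

Every $y\in Y$ has a unique colour, so every edge $xy$ with $d_H(x)=0$ is satisfied. If $x\in X$ and $d_H(x)>0$, then two colours are unique at $x$, and one of them is $\alpha$. The palette of any $y\in Y$ is a singleton or $\{\beta,\gamma\}$, so one of these two colours is absent at $y$. Hence all edges at $x$ are satisfied too.
\qed
\end{pf}

\section{Proof of Theorems~\ref{ThmChi} and~\ref{ThmDelta}}\label{SecProof}

\subsection{Overview}

Fix $k\ge4$. Isolated edges of $G=(V,E)$ may be coloured arbitrarily, so we assume that there are none.

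Suppose that a vertex $v$ has a neighbour in each of $k$ disjoint sets $S_1,\ldots,S_k$. For any $P\subseteq[k]$, we can make exactly the colours of $P$ appear at $v$, once each, by colouring one edge from $v$ to $S_j$ with $j$ for every $j\in P$. Adjacent vertices with different sets $P$ are then joined by a satisfied edge, so $k$ colours can serve almost $2^k$ classes of a proper vertex colouring.

Sending coloured edges into a set reserved for receiving them is an idea from~\cite{KP}, where these sets are random. We use successive maximal independent sets instead, a device applied to conflict-free vertex colourings in~\cite{BKM}. The main point is that the edges meeting $S_1,\ldots,S_k$ can be satisfied with the \emph{same} $k$ colours. A vertex of $S_i$ loses control only of colour $i$, and it can still obtain any colours $j<i$ from the earlier sets. Its box thus has at most two members, and the sets $S_i$ use up only $O(k)$ of the $2^k$ available palettes. To start the process we need a bipartite graph, which is handled by Lemma~\ref{LemBip}.

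\subsection{Initial decomposition}

Let $r\ge k+1$ be an integer with $\chi(G)\le r$. Take two classes of a proper $r$-colouring of $G$, and extend their union to an inclusion-maximal set inducing a bipartite graph $B$. Then $G-V(B)$ is $(r-2)$-colourable.

Choose the sides $X$ and $S_1$ of $B$ as follows. The isolated vertices of $B$ are put in $X$. Each isolated edge of $B$ has an end with a neighbour outside $B$, since $G$ has no isolated edges, and such an end is put in $X$. The other components are split arbitrarily. By maximality, every vertex outside $B$ has a neighbour in $X$ and a neighbour in $S_1$.

For $i=2,\ldots,k$ in turn, the graph $G-(X\cup S_1\cup\dots\cup S_{i-1})$ is $(r-i)$-colourable. Extend one class of such a colouring to a maximal independent set $S_i$ of this graph. What remains after removing $S_i$ is $(r-i-1)$-colourable. Finally, let $W$ be the set of vertices left at the end.

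We obtain a partition $V=X\cup S_1\cup\dots\cup S_k\cup W$, possibly with empty parts, such that:
\begin{description}
\item[(i)] $X,S_1,\ldots,S_k$ are independent, and $G[W]$ is $(r-k-1)$-colourable;
\item[(ii)] every vertex of $S_i$, $i\in[k]$, has a neighbour in each of $X,S_1,\ldots,S_{i-1}$, and every vertex of $W$ has a neighbour in each of $X,S_1,\ldots,S_k$;
\item[(iii)] if $xy$ is an isolated edge of $B=G[X\cup S_1]$ with $x\in X$, then $x$ has a neighbour outside $B$.
\end{description}

\subsection{Distribution of palettes}

Define
$$L_2=\{1\},\qquad L_3=\{2\},\qquad L_i=\{1,2,i-1\}\quad{\rm for}\ 4\le i\le k,$$
so that $L_i\subseteq[i-1]$. Let
$$\mathcal A_i=\{L_i,\,L_i\cup\{i\}\}\quad{\rm for}\ 2\le i\le k,\qquad \mathcal B=\{P:\ P\subseteq\{1,k-1,k\}\}.$$
The families $\mathcal A_2,\ldots,\mathcal A_k$ are pairwise disjoint. For $i\ge3$ both members of $\mathcal A_i$ contain $2$, and $2\notin\{1,k-1,k\}$, so $\mathcal A_i\cap\mathcal B=\emptyset$. The only overlap is $\mathcal A_2\cap\mathcal B=\{\{1\}\}$.

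Let $\mathcal F$ consist of all subsets of $[k]$ outside $\mathcal B\cup\mathcal A_2\cup\dots\cup\mathcal A_k$. Then $\emptyset\notin\mathcal F$ and
\begin{equation}\label{EqF}
|\mathcal F|=2^k-8-1-2(k-2)=2^k-2k-5 .
\end{equation}
The sizes of the members of $\mathcal B$, $\mathcal A_2\setminus\mathcal B$, $\mathcal A_3$ and of each $\mathcal A_i$ with $i\ge4$ add up to $12$, $2$, $3$ and $7$, respectively. Hence
\begin{equation}\label{EqFsum}
\sum_{P\in\mathcal F}|P|=k2^{k-1}-17-7(k-3)=k2^{k-1}-7k+4 .
\end{equation}
Both theorems will follow from the next lemma.

\begin{lemma}\label{LemMain}
Let $W$ be partitioned into possibly empty sets $W_P$, $P\in\mathcal F$.
\begin{description}
\item[(a)] If $\Delta(G[W_P])\le|P|-1$ for all $P\in\mathcal F$, then $\ccf(G)\le k+1$.
\item[(b)] If every $W_P$ is independent, then $\cf(G)\le k+2$.
\end{description}
\end{lemma}

We prove the two parts together in the next two subsections.

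\subsection{The edge colouring}

Put $L(v)=L_i$ for $v\in S_i$ with $i\ge2$, and $L(v)=P$ for $v\in W_P$. We use the colours $0,1,\ldots,k$ in case (a), and additionally $k+1$ in case (b).

\medskip\noindent
\emph{Step 1.} For each $P\in\mathcal F$, colour the edges of $G[W_P]$ properly with colours from $P$, using Lemma~\ref{LemVizing}. In case (b) there is nothing to colour.

\medskip\noindent
\emph{Step 2.} For each vertex $v$ outside $B$ and each $j\in L(v)$ that was absent at $v$ after Step~1, choose one edge from $v$ to $S_j$ and colour it $j$. Such an edge exists by (ii), since $L_i\subseteq[i-1]$. An edge can be chosen only by its end that comes later in the order $S_1,\ldots,S_k,W$, and only for one value of $j$. So no edge is coloured twice. At this point no edge of $B$ and no edge meeting $X$ is coloured.

\medskip\noindent
\emph{Step 3.} We colour $B$, taking $Y=S_1$ in Lemma~\ref{LemBip}. By (ii), no vertex of $S_1$ is isolated in $B$.

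In case (a), apply Lemma~\ref{LemBip}(a) to $B$ with the colours $k-1,k$.

In case (b), apply Lemma~\ref{LemBip}(b), with the colours $k-1,k,k+1$, to the union of those components of $B$ that have at least two edges. Then treat each isolated edge $xy$ of $B$, where $x\in X$, as follows. Colour $xy$ with $k$. If $x$ has a neighbour outside $V(B)\cup S_2$, colour one edge from $x$ to such a neighbour with $k+1$. Otherwise, by (iii), $x$ has a neighbour in $S_2$. In this case colour one edge from $x$ to $S_2$ with $2$, and call $x$ \emph{special}.

\medskip\noindent
\emph{Step 4.} Give colour $0$ to all remaining edges.

\subsection{Verification}

The construction has the following properties.
\begin{description}
\item[$(1^\circ)$] At $v\in W_P$, the colours of $P$ are unique and the other colours of $[k]$ are absent. Hence $Q_v([k])=\{P\}$.
\item[$(2^\circ)$] At $v\in S_i$ with $i\ge2$, the colours of $L_i$ are unique and the colours of $[k]\setminus(L_i\cup\{i\})$ are absent. Hence $Q_v([k])\subseteq\mathcal A_i$. Moreover, $P_v\subseteq\{0,1,2\}$ for $v\in S_2$.
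\item[$(3^\circ)$] An edge with exactly one end in $B$ has colour $0$ or $1$ if this end is in $S_1$. If this end is in $X$, the edge has colour $0$, unless it was chosen for an isolated edge of $B$ in Step~3 of case (b).
\item[$(4^\circ)$] If $v\in V(B)$ is not special, then $P_v\cap[k]\subseteq\{1,k-1,k\}$, and hence $Q_v([k])\subseteq\mathcal B$. If $v$ is special, then all its neighbours outside $B$ lie in $S_2$.
\end{description}

Consider first an edge whose ends lie in two different sets among $V(B)$, $S_2,\ldots,S_k$ and $W_P$, $P\in\mathcal F$. Unless it joins $V(B)$ to $S_2$, its ends have disjoint boxes by $(1^\circ)$, $(2^\circ)$ and $(4^\circ)$. It is then satisfied by Observation~\ref{ObsBox}.

Next, let $uv$ be an edge with $u\in V(B)$ and $v\in S_2$. If $u\in X$, then colour $1$ is unique at $v$ and absent at $u$. If $u\in S_1$, then by Step~3 and $(3^\circ)$ one of the colours $k-1,k,k+1$ is unique at $u$. This colour is absent at $v$ by $(2^\circ)$, because $k-1\ge3$. In both situations $uv$ is satisfied.

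Now consider the edges of $B$. By $(3^\circ)$, an edge leaving a component to which Lemma~\ref{LemBip} was applied has colour $0$ or $1$. The conclusion of that lemma therefore remains true in $G$. This settles all edges of $B$ in case (a), and all but its isolated edges in case (b). For an isolated edge $xy$ of $B$ in case (b), with $x\in X$, one of the colours $2$ and $k+1$ is unique at $x$, and both are absent at $y$. So $xy$ is satisfied.

Since $S_2,\ldots,S_k$ are independent, only the edges inside the sets $W_P$ remain. There are none in case (b). In case (a), the colour of such an edge $e$ is unique at both its ends by $(1^\circ)$, so it occurs exactly once in $E[e]$. This proves Lemma~\ref{LemMain}. \qed

\subsection{Partitioning the remaining vertices}

To prove Theorem~\ref{ThmChi}, take $r=2^k-k-4\ge k+1$. By (i) and~(\ref{EqF}), the graph $G[W]$ has a proper vertex colouring with $r-k-1=|\mathcal F|$ colours. Let the sets $W_P$ be its classes. Since $\emptyset\notin\mathcal F$, both parts of Lemma~\ref{LemMain} apply. \qed

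\medskip
To prove Theorem~\ref{ThmDelta}, take any $r\ge\max\{\chi(G),k+1\}$. By (ii), every vertex of $W$ has at least $k+1$ neighbours outside $W$. If $W\neq\emptyset$, then by~(\ref{EqFsum}),
$$\Delta(G[W])+1\le\Delta(G)-k\le k2^{k-1}-7k\le\sum_{P\in\mathcal F}|P| .$$
Lemma~\ref{LemLovasz} thus gives the partition required in Lemma~\ref{LemMain}(a). \qed

\section{Lower bounds, random graphs and concluding remarks}\label{SecLower}

The lower bounds below refine the counting of palettes used in~\cite{DP,KPreg2,KP}. For a colouring with colours from $[K]$ we write $Q_v=Q_v([K])$. We first describe the edges that a closed or open conflict-free colouring may leave unsatisfied.

\begin{observation}\label{ObsUnsat}
Let $uv$ be an unsatisfied edge of colour $\alpha$.
\begin{description}
\item[(a)] If the colouring is closed conflict-free, then $m_u(\alpha)=m_v(\alpha)=1$.
\item[(b)] If it is open conflict-free and $uv$ is not isolated, then $\{m_u(\alpha),m_v(\alpha)\}=\{1,2\}$.
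\end{description}
If a colouring of either kind uses at most $K$ colours, then every set $S\subseteq V$ spans at most $K|S|$ unsatisfied edges.
\end{observation}

\begin{pf}
A colour other than $\alpha$ occurring exactly once in $E[uv]$ or in $E(uv)$ would satisfy $uv$. So $\alpha$ itself occurs exactly once in the relevant neighbourhood, which gives (a) and (b). In particular, the colour of any unsatisfied edge, isolated or not, is unique at one of its ends. Each vertex plays this role for at most $K$ edges.
\qed
\end{pf}

Part (a) of the next theorem also follows from~\cite{GP}, as the ends of a satisfied edge have different palettes.

\begin{theorem}\label{ThmLower}
Let $G$ be a graph and $K$ a positive integer.
\begin{description}
\item[(a)] If $K\ge3$ and $\cf(G)\le K$, then $\chi(G)\le2^{K-1}$.
\item[(b)] If $\ocf(G)\le K$, then $\chi(G)\le3\cdot2^{K-1}$.
\item[(c)] If $K\ge2$ and $\ccf(G)\le K$, then $\chi(G)\le(K+2)2^{K-2}$.
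\end{description}
\end{theorem}

\begin{pf}
Fix an edge colouring of the relevant kind with colours from $[K]$. Let $V'$ be the set of vertices of degree greater than $K$ in (a) and (c), and greater than $2K$ in (b). The claimed bound exceeds this threshold in each case. So it suffices to colour $G[V']$ properly, as the other vertices can then be coloured greedily. No edge of $G[V']$ is isolated in $G$. Every $v\in V'$ has a repeated colour, so exactly half of the members of $Q_v$ have even size.

(a) Assign to each $v\in V'$ a member of $Q_v$ of even size. By Observation~\ref{ObsBox}, this is a proper colouring with at most $2^{K-1}$ colours.

(c) Make the same assignment. If both ends of an edge receive the set $P$, then the edge is unsatisfied. By Observation~\ref{ObsUnsat}(a), its colour is unique at both ends, and so belongs to $P$. Hence the vertices receiving $P$ induce a graph of maximum degree at most $|P|$. It follows that
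$$\chi(G[V'])\le\sum_{P\subseteq[K],\ |P|\ {\rm even}}(|P|+1)=K2^{K-2}+2^{K-1}.$$

(b) For $v\in V'$, let $t_v$ be the number of colours occurring exactly twice at $v$. Some further colour occurs at least three times at $v$, so $Q_v$ contains at least $2^{t_v}$ sets of even size. Give $v$ the list of all pairs $(P,i)$ with $P\in Q_v$ of even size and $i\in[3]$. This list has at least $3\cdot2^{t_v}\ge4t_v+1$ elements, and there are at most $3\cdot2^{K-1}$ pairs overall.

The ends of a satisfied edge have disjoint lists. It is thus enough to colour properly, from these lists, the graph $D$ on $V'$ formed by the unsatisfied edges. By Observation~\ref{ObsUnsat}(b), each edge of $D$ has an end at which its colour occurs exactly twice. So every nonempty $S\subseteq V'$ spans at most $\sum_{v\in S}2t_v$ edges of $D$, and hence contains a vertex $v$ with $d_{D[S]}(v)\le4t_v$. Remove such vertices one at a time, and colour greedily in the reverse order.
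\qed
\end{pf}

\begin{corollary}\label{CorTwoSided}
For every graph $G$ with chromatic number $\chi\ge5$,
$$\lfloor\log_2\chi\rfloor\le\ocf(G)\le\lceil\log_2\chi\rceil+3
\quad{\rm and}\quad
\lceil\log_2\chi\rceil+1\le\cf(G)\le\lceil\log_2\chi\rceil+3 .$$
Moreover, if $\chi\ge x\ge2^{16}$, then $\ccf(G)\ge\lceil\lambda(x)\rceil+2$.
\end{corollary}

\begin{pf}
The displayed bounds follow from Theorem~\ref{ThmLower}(a),(b) and Corollary~\ref{CorMain}. For $K=\lceil\lambda(x)\rceil+1$ we have $(K+2)2^{K-2}<(\lambda(x)+4)x/\log_2x\le x$, so Theorem~\ref{ThmLower}(c) gives the last claim.
\qed
\end{pf}

This completes the proof of~(\ref{EqChi}). Taking $G=K_{\Delta+1}$ and $x=\Delta$ shows that~(\ref{EqDelta}) is within one of the truth.

For most values of the parameters, Theorems~\ref{ThmChi} and~\ref{ThmDelta} are exact. For $*\in\{{\rm ccf},{\rm ocf},{\rm cf}\}$, let $g_*(r)$ be the maximum of $\chi'_*(G)$ over graphs with $\chi(G)\le r$, and let $f_*(\Delta)$ be its maximum over graphs with $\Delta(G)\le\Delta$.

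\begin{theorem}\label{ThmExact}
Let $k\ge4$ be an integer.
\begin{description}
\item[(a)] If $2^{k-1}<r\le2^k-k-4$, then $g_{\rm ccf}(r)=k+1$ and $g_{\rm ocf}(r)=g_{\rm cf}(r)=k+2$.
\item[(b)] If $2^{k-1}+2k+2\le\Delta\le2^k-k-5$, then $f_{\rm cf}(\Delta)=k+2$.
\item[(c)] If $(k+2)2^{k-2}\le\Delta\le k(2^{k-1}-6)$, then $f_{\rm ccf}(\Delta)=\ccf(K_{\Delta+1})=k+1$.
\end{description}
\end{theorem}

\begin{pf}
The upper bounds follow from Theorems~\ref{ThmChi} and~\ref{ThmDelta}. The lower bound in (c) is Theorem~\ref{ThmLower}(c) with $K=k$.

For a graph $H$, let $H^+$ be obtained by attaching $k+1$ pendant triangles at each vertex. We claim that in any open conflict-free colouring of $H^+$ with colours from $[k+1]$,
\begin{equation}\label{EqFour}
|Q_v|\ge4\qquad{\rm for\ all}\ v\in V(H).
\end{equation}
Indeed, in each triangle attached at $v$, the two edges at $v$ form the open neighbourhood of the third edge, so their colours differ. Suppose that no colour other than $\alpha$ is repeated at $v$. Then each of the $k+1$ triangles provides its own colour different from $\alpha$, which is impossible. So at least two colours are repeated at $v$, and~(\ref{EqFour}) follows.

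(b) Let $H$ be the complete graph on $2^{k-1}+1$ vertices. Then $\Delta(H^+)=2^{k-1}+2k+2$. In a conflict-free colouring of $H^+$ with $k+1$ colours, the boxes of the vertices of $H$ would be pairwise disjoint. By~(\ref{EqFour}) this would give $4(2^{k-1}+1)\le2^{k+1}$, which is false.

(a) Let $T$ be the complete $r$-partite graph with parts of size $N>(k+1)r$. Both $T$ and $T^+$ have chromatic number $r$. Consider a closed conflict-free colouring of $T$ with $k$ colours, or an open conflict-free colouring of $T^+$ with $k+1$ colours. By Observation~\ref{ObsUnsat}, at most $(k+1)rN$ edges of $T$ are unsatisfied. Choose one vertex from each part uniformly and independently. The expected number of unsatisfied edges among the chosen vertices is at most $(k+1)rN/N^2<1$. Hence some $r$ vertices of $T$ have pairwise disjoint boxes.

In the closed case each of these vertices has degree greater than $k$, and so a repeated colour. Thus $2r\le2^k$. In the open case (\ref{EqFour}) gives $4r\le2^{k+1}$. Both contradict $r>2^{k-1}$.
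\qed
\end{pf}

In each part of Theorem~\ref{ThmExact}, the integers covered by some $k$ have natural density one. Some exceptions are unavoidable: the next observation shows that $2^k-k-4$ cannot be replaced by $2^k$ in Theorem~\ref{ThmChi}, and that the closed bound in Corollary~\ref{CorMain}(a) is attained.

\begin{observation}\label{ObsPower}
For every integer $k\ge3$ we have $g_{\rm ccf}(2^k)=k+2$.
\end{observation}

\begin{pf}
Corollary~\ref{CorMain}(a) gives the upper bound. Let $r=2^k$ and $K=k+1$. Take a complete $r$-partite graph whose parts have more than $Kr$ vertices each, and in which exactly two parts have odd size. Suppose that it has a closed conflict-free colouring with $K$ colours. By Observation~\ref{ObsUnsat}(a), each vertex meets at most $K$ unsatisfied edges.

Given $v,v'$ in the same part, we can therefore greedily choose one vertex from each other part so that all edges spanned by these vertices together with $v,v'$ are satisfied. The boxes of $v$ and of the chosen vertices are $r$ disjoint families, each with at least two members. As $2r=2^K$, they partition the subsets of $[K]$ into pairs. The same holds with $v'$ in place of $v$, so $Q_v=Q_{v'}$. Thus all vertices of a part have the same unique colours and the same single repeated colour, and different parts have disjoint boxes.

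Between two parts of sizes $n_1$ and $n_2$, at most $K(n_1+n_2)<n_1n_2$ edges have a colour that is unique at one of their ends. Hence the repeated colour is the same in all parts. Every other colour class is a matching whose vertex set is a union of parts, so it covers both odd parts or neither. The two odd parts therefore have equal boxes, a contradiction.
\qed
\end{pf}

We turn to the binomial random graph $\mathbb G_{n,p}$. It was shown in~\cite{KP} that for $p\gg(\log_2n)^2/n$, both indices are asymptotically almost surely (a.a.s.) at least $\log_2(np)-2\log_2\log_2n$. The same counting argument with smaller sets gives a bound that matches Theorem~\ref{ThmChi}.

\begin{theorem}\label{ThmRandom}
If $p\le1/2$ and $np\to\infty$, then a.a.s.\ each of $\ccf(\mathbb G_{n,p})$, $\ocf(\mathbb G_{n,p})$ and $\cf(\mathbb G_{n,p})$ equals $\log_2(np)-\log_2\log_2(np)+O(1)$.
\end{theorem}

\begin{pf}
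Put $d=np$. Alon, Krivelevich and Sudakov~\cite{AKS} proved that for $2<d\le n/2$ the choice number of $\mathbb G_{n,p}$ is a.a.s.\ $\Theta(d/\ln d)$. The chromatic number is at most the choice number, so Theorem~\ref{ThmChi} yields the upper bound.

Let $m=\lceil40p^{-1}\ln d\rceil$, with $d$ large. The number of edges spanned by a fixed set of $m$ vertices is binomial with mean $\mu\ge0.4pm^2$. By the Chernoff bound (see~\cite{JLR}), it is at most $\mu/2$ with probability at most $e^{-\mu/8}\le d^{-2m}$. There are at most $(en/m)^m\le d^m$ such sets. Hence a.a.s.\ each of them spans more than $\mu/2\ge8m\ln d$ edges.

Take a closed or open conflict-free colouring of such a graph with $K$ colours. We may assume that $K\le\log_2d$. Vertices with a common palette span only unsatisfied edges. By Observation~\ref{ObsUnsat}, any $m$ of them would span at most $Km<8m\ln d$ edges. So each palette belongs to fewer than $m$ vertices, and $2^K>n/m\ge d/(41\ln d)$.
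\qed
\end{pf}

Two questions remain about the additive constants. First, our results give $f_{\rm ocf}(\Delta)=\log_2\Delta+O(1)$, but we have not found its exact value for almost all $\Delta$, as we have for $f_{\rm ccf}$ and $f_{\rm cf}$. Second, we do not know whether $\cf(G)\le\lceil\log_2\chi(G)\rceil+2$ whenever $\chi(G)$ is large. By Theorem~\ref{ThmChi}, a counterexample would have to satisfy $2^k-k-3\le\chi(G)\le2^k$ for some $k$, and by Theorem~\ref{ThmExact} no smaller constant is possible.

\end{document}
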